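\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[parfill]{parskip}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\tr}{tr}
\def\d{{\,\rm d}}
\def\hf{{\textstyle\frac12}}

\begin{document}

\title[The measure of the sets where Hardy's function has a given sign]
{On the measure of the sets where Hardy's $Z$-function has a given sign}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Riemann zeta-function, Hardy's function, pair correlation}
\subjclass[2020]{Primary 11M06; Secondary 11M26}

\begin{abstract}
Let $Z(t)$ be Hardy's function and $\mu$ Lebesgue measure. We prove unconditionally that, for large $T$,
$$
\mu\{T<t\leq 2T: Z(t)>0\}\geq 0.299\,T,\qquad
\mu\{T<t\leq 2T: Z(t)<0\}\geq 0.299\,T .
$$
Gonek and Ivi\'c had shown that both measures are $\gg T$. We also give explicit bounds in every interval $(T,T+H]$ with $T^{3/5}\leq H\leq T$, and we deduce the conjectured proportion $1/2$ from the GUE hypothesis.
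\end{abstract}

\maketitle

\section{Introduction and statement of results}

Write the functional equation of the zeta-function as $\zeta(s)=\chi(s)\zeta(1-s)$. Hardy's function
$$
Z(t):=\zeta(\hf+it)\,\chi(\hf+it)^{-1/2}
$$
is real for real $t$, and it changes sign exactly at the ordinates of the zeros of odd order on the critical line (see Ivi\'c \cite{Iv}). For $H>0$ put
\begin{align*}
I_+(T,H)&=\{T<t\leq T+H: Z(t)>0\},\\
I_-(T,H)&=\{T<t\leq T+H: Z(t)<0\},
\end{align*}
and write $\mu$ for Lebesgue measure.

Gonek and Ivi\'c \cite{GI} conjectured, on numerical evidence, that each of these sets has measure about $H/2$, even for $H$ much smaller than $T$. Using Selberg's mollifier they proved that
\begin{equation}\label{GI}
\mu\bigl(I_\pm(T,T)\bigr)\gg T .
\end{equation}
They did not compute the implied constant, which they expected to be small, and we know of no explicit unconditional value in the literature. Assuming both the Riemann hypothesis and Montgomery's pair correlation conjecture, they obtained $\mu(I_\pm(0,T))\geq 0.32909\,T$. Our main result comes close to this constant without any hypothesis, and it also holds in short intervals.

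\begin{thm}\label{thm1}
For all sufficiently large $T$,
\begin{equation}\label{main}
\mu\bigl(I_+(T,T)\bigr)\geq 0.299\,T\qquad\text{and}\qquad
\mu\bigl(I_-(T,T)\bigr)\geq 0.299\,T .
\end{equation}
More generally, fix $3/5\leq\lambda\leq1$. If $T\geq T_0(\lambda)$ and $T^\lambda\leq H\leq T$, then
\begin{equation}\label{short}
\mu\bigl(I_\pm(T,H)\bigr)\geq c(\lambda)H,\qquad
c(\lambda):=\frac{2-1.09058/\lambda-0.28413\,\lambda}{2.0911\,\lambda}>0 .
\end{equation}
\end{thm}

Some values of $c(\lambda)$ are listed in Table 1. Since $c(1)>0.299$, summing over dyadic intervals gives $0.299\,T\leq\mu(I_\pm(0,T))\leq0.701\,T$ for large $T$.

\begin{table}[h]
\centering
\begin{tabular}{c|ccccccc}
\hline\hline
$\lambda$&$1$&$0.95$&$0.9$&$0.8$&$3/4$&$2/3$&$3/5$\\
\hline
$c(\lambda)$&$0.299$&$0.293$&$0.282$&$0.244$&$0.212$&$0.125$&$0.009$\\
\hline
\end{tabular}
\smallskip
\caption{The constant in Theorem \ref{thm1}, rounded down.}
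\end{table}

The proof uses no mollifier. It builds on the paper of Alp\"oge and Furman \cite{AF} (who credit the argument to the AI model Claude), where more than two thirds of the zeros of $\zeta(s)$ are shown to be simple and on the critical line. See Lamzouri \cite{La} for a second proof and Wang \cite{Wa} for short intervals. That theorem supplies many sign changes of $Z(t)$. It does not by itself imply even \eqref{GI}, since the sign changes might come in very close pairs.

We keep track of the distances within such pairs. We match the two endpoints of each interval on which $Z(t)$ has the prescribed sign, and we match each zero off the line with its reflection. A short interval then contributes to Montgomery's pair correlation sum almost as much as a double zero does. As that sum is known asymptotically, the total length of the intervals is bounded from below. The linear algebra is the inequality of \cite{AF} in the refined form found in Knausg{\aa}rd \cite{Kn}, where close zeros are also paired off. A similar refinement is applied to gaps between zeros in \cite{ARTZ}. What is new here is the pairing according to the sign of $Z(t)$, together with a test function chosen to measure length.

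Theorem \ref{thm1} falls short of the conjectured $1/2$, which we are unable to prove unconditionally. We can, however, deduce it from the GUE hypothesis. Let $N(T)$ count the zeros $\rho=\beta+i\gamma$ with $0<\gamma\leq T$, with multiplicity. We use the hypothesis in the following form (see \cite{AR} for its various formulations). For each fixed $h>0$, if $t$ is uniformly distributed in $[T,2T]$ and $T\to\infty$, then $N(t+2\pi h/\log T)-N(t)$ converges in distribution to the number $X_h$ of points of the sine process in $[0,h]$.

\begin{thm}\label{thm2}
Assume the GUE hypothesis. Then $\mu(I_\pm(T,T))\sim T/2$. Moreover, if $H\log T\to\infty$ and $H=o(T)$, then
$$
\int_T^{2T}\bigl|\mu\bigl(I_\pm(t,H)\bigr)-\hf H\bigr|\d t=o(TH).
$$
\end{thm}

\section{Lemmas for the Proof of Theorem \ref{thm1}}

We write $e(z)=e^{2\pi iz}$ and $L=\log T$. A \emph{window} is a bounded, even, compactly supported function $g\geq0$ with $\int g=1$. To a window we attach
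$$
K(z)=K_g(z)=\int g(u)e(uz)\d u,\qquad
C(g)=\int g(u)^2\d u+\iint|u-v|\,g(u)g(v)\d u\d v .
$$
Thus $K$ is even and entire, $K(0)=1$, and $-1\leq K(x)\leq1$ for real $x$. For a nontrivial zero $\rho$ put
$$
z_\rho=\frac{L}{2\pi i}\,(\rho-\hf),\qquad\text{so that}\qquad z_{1-\bar\rho}=\overline{z_\rho}.
$$
Zeros are always counted with multiplicity.

The first lemma is a form of Montgomery's theorem \cite{Mon}. That it holds without the Riemann hypothesis is known; see \cite{BGST} and \cite{AF}, and \cite{Wa} for short intervals. We include a proof of the version we need.

\begin{lem}\label{lem:mean}
Let $0<\lambda\leq1$, and let $g$ be a smooth window whose support lies in $(-\lambda/2,\lambda/2)$. Then, uniformly for $T^\lambda\leq H\leq T$,
\begin{equation}\label{mean}
\sum_{T<\gamma,\gamma'\leq T+H}K(z_\rho-z_{\rho'})^2=\bigl(C(g)+o(1)\bigr)\frac{HL}{2\pi}\qquad(T\to\infty).
\end{equation}
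\end{lem}

\begin{proof}
Let $f_1=g*g$. Choose $\eta<\lambda$ and a smooth, real, even function $f_2$, supported in $[-\eta,\eta]$ and equal to $1$ on the support of $f_1$. Put $r_j(z)=\int f_j(u)e(uz)\d u$. Then $r_1=K^2$. As $f_1f_2=f_1$, Parseval's formula gives
$$
K(z-z')^2=\int_{-\infty}^\infty r_1(z-x)\,r_2(z'-x)\d x\qquad(z,z'\in\mathbb C).
$$
Hence the sum in \eqref{mean} equals $\frac L{2\pi}\int_{-\infty}^\infty S_1(t)S_2(t)\d t$, where
$$
S_j(t)=\sum_{T<\gamma\leq T+H}r_j\Bigl(z_\rho-\frac{tL}{2\pi}\Bigr).
$$
Let $S_j^*(t)$ be the same sum taken over all nontrivial zeros. Since $|\beta-\hf|\leq\hf$, integration by parts shows that
$$
r_j\Bigl(z_\rho-\frac{tL}{2\pi}\Bigr)\ll T^{\eta/2}(1+|\gamma-t|)^{-3}.
$$
Let $d(t)$ be the distance from $t$ to $\{T,T+H\}$, and recall that there are $O(\log(|u|+2))$ zeros with $|\gamma-u|\leq1$. For $t\in[T,T+H]$ we obtain
$$
S_j(t),\,S_j^*(t)\ll T^{\eta/2}L,\qquad S_j(t)-S_j^*(t)\ll T^{\eta/2}L\,(1+d(t))^{-2}.
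$$
For all other $t$ we obtain $S_j(t)\ll T^{\eta/2}L(1+d(t))^{-2}$. Therefore
\begin{equation}\label{complete}
\int_{-\infty}^\infty S_1S_2\d t=\int_T^{T+H}S_1^*S_2^*\d t+O(T^\eta L^2).
\end{equation}

We now use the explicit formula (see \cite[\S5.5]{IK}). If $h$ is the Fourier transform of a smooth function of compact support, then
\begin{align*}
\sum_\rho h\Bigl(\frac{\rho-\frac12}{i}\Bigr)=h\Bigl(\frac i2\Bigr)+h\Bigl(-\frac i2\Bigr)
&+\frac1{2\pi}\int_{-\infty}^\infty h(w)\Bigl(\Re\frac{\Gamma'}{\Gamma}\Bigl(\frac14+\frac{iw}2\Bigr)-\log\pi\Bigr)\d w\\
&-\frac1{2\pi}\sum_{n}\frac{\Lambda(n)}{\sqrt n}\int_{-\infty}^\infty h(w)(n^{iw}+n^{-iw})\d w .
\end{align*}
Take $h(w)=r_j((w-t)L/2\pi)$ with $T\leq t\leq2T$. The terms $h(\pm i/2)$ are $O(1/T)$, and Stirling's formula gives
$$
S_j^*(t)=f_j(0)-D_j(t)-\overline{D_j(t)}+O(1/L),\qquad
D_j(t)=\frac1L\sum_{n\leq T^\eta}\frac{\Lambda(n)}{n^{1/2+it}}\,f_j\Bigl(\frac{\log n}L\Bigr).
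$$
Termwise integration shows that the integrals of $D_1$, $D_2$ and $D_1D_2$ over $[T,T+H]$ are $O(T^\eta)$. The mean value theorem of Montgomery and Vaughan \cite{MV} states that the integral of $|\sum a_nn^{-it}|^2$ over an interval of length $H$ is $\sum|a_n|^2(H+O(n))$. By polarization,
\begin{align*}
\int_T^{T+H}D_j\overline{D_k}\d t
&=\frac H{L^2}\sum_n\frac{\Lambda(n)^2}n\,(f_jf_k)\Bigl(\frac{\log n}L\Bigr)+O(T^\eta)\\
&=H\int_0^\infty u\,f_j(u)f_k(u)\d u+o(H),
\end{align*}
since $\sum_{n\leq x}\Lambda(n)^2/n\sim\hf\log^2x$ and $\eta<\lambda$. In particular, by the Cauchy--Schwarz inequality, the terms $O(1/L)$ contribute $o(H)$ to the integral of $S_1^*S_2^*$. Thus
$$
\int_T^{T+H}S_1^*S_2^*\d t=H\Bigl(f_1(0)+\int_{-\infty}^\infty|u|f_1(u)\d u+o(1)\Bigr)=\bigl(C(g)+o(1)\bigr)H .
$$
With \eqref{complete} this proves the lemma.
\end{proof}

The terms in \eqref{mean} that involve zeros off the line need not be positive, so they cannot simply be dropped. The next lemma deals with this. It combines the inertia argument of \cite{AF} with the clipping and pinching lemmas of \cite[\S2]{Kn}.

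\begin{lem}\label{lem:pairs}
Let $g$ be a window. Let $\mathcal Z$ be a multiset of $n=2p+2q+\nu$ complex numbers, made up of $p$ pairs of real numbers $\{x_j,y_j\}$, of $q$ pairs $\{w_k,\overline{w_k}\}$ (where $w_k$ may be real), and of $\nu$ further real numbers. Then
\begin{equation}\label{pairs}
2\sum_{j=1}^p\bigl(1-K(x_j-y_j)^2\bigr)\;\geq\;2n-\nu-\sum_{z,z'\in\mathcal Z}K(z-z')^2 .
\end{equation}
\end{lem}

\begin{proof}
Define $v_z\in L^2(\mathbb R)$ by $v_z(u)=\sqrt{g(u)}\,e(uz)$, so that $\langle v_z,v_w\rangle=K(z-\bar w)$. On the span of the $v_z$ with $z\in\mathcal Z$, consider the operator
$$
Q\psi=\sum_{z\in\mathcal Z}\langle\psi,v_{\bar z}\rangle\,v_z .
$$
It is Hermitian because $\mathcal Z$ is invariant under conjugation, and
$$
\tr Q=n,\qquad \tr Q^2=\sum_{z,z'\in\mathcal Z}K(z-z')^2 .
$$
Let $P$ be the part of $Q$ that comes from the $x_j$, the $y_j$ and the $\nu$ further points. Then $P$ is positive semidefinite. If $\psi$ is orthogonal to $v_{w_1},\dots,v_{w_q}$, then $\langle Q\psi,\psi\rangle=\langle P\psi,\psi\rangle$. So the two forms agree on a subspace of codimension at most $q$. List the eigenvalues $\tau_i$ of each operator in decreasing order. The min-max principle gives
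\begin{equation}\label{minmax}
\tau_{q+i}(Q)\leq\tau_i(P)
\end{equation}
whenever the left side is defined.

Put $\phi(x)=4x-x^2$ for $x\leq2$ and $\phi(x)=4$ for $x\geq2$. This function is concave and nondecreasing, $\phi(0)=0$, and $4x-x^2\leq\phi(x)\leq4$ for all real $x$. We use $\phi\leq4$ for the $q$ largest eigenvalues of $Q$ and \eqref{minmax} for the others. Since $\phi(\tau_i(P))\geq0$, we get
\begin{equation}\label{clip}
4n-\tr Q^2\leq\tr\phi(Q)\leq4q+\tr\phi(P).
\end{equation}

The nonzero eigenvalues of $P$ are those of the Gram matrix $G=(K(x-x'))$ of the $2p+\nu$ real points that define it. Hence $\tr\phi(P)=\tr\phi(G)$. By Jensen's inequality, for any orthonormal basis $(b_i)$ of $\mathbb C^{2p+\nu}$,
$$
\tr\phi(G)=\sum_i\langle\phi(G)b_i,b_i\rangle\leq\sum_i\phi\bigl(\langle Gb_i,b_i\rangle\bigr).
$$
In the two coordinates belonging to $\{x_j,y_j\}$ take the basis vectors $(1,\pm1)/\sqrt2$, and in the last $\nu$ coordinates take the standard ones. With $k_j=K(x_j-y_j)\in[-1,1]$ this gives
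$$
\tr\phi(G)\leq\sum_{j=1}^p\bigl(\phi(1+k_j)+\phi(1-k_j)\bigr)+\nu\phi(1)
=4p+2\sum_{j=1}^p(1-k_j^2)+3\nu .
$$
Inserting this in \eqref{clip} and using $4p+4q=2n-2\nu$, we obtain \eqref{pairs}.
\end{proof}

To turn the left side of \eqref{pairs} into a length we need a bound $1-K(x)^2\leq M|x|$, and we want $(2-C(g))/M$ to be large. This calls for a window that is more sharply tapered than the one used for counting simple zeros. Put $a=1.3$ and
$$
W(u)=\frac a{\sin a}\cos(2au)\quad(|u|\leq\hf),\qquad W(u)=0\quad(|u|>\hf).
$$

\begin{lem}\label{lem:window}
The function $W$ is a window, and
\begin{equation}\label{AB}
A:=\int W(u)^2\d u<1.09058,\qquad B:=\iint|u-v|\,W(u)W(v)\d u\d v<0.28413 .
\end{equation}
Moreover, with $m=0.3328$,
\begin{equation}\label{slope}
1-K_W(x)^2\leq m\pi|x|\qquad(x\in\mathbb R).
\end{equation}
\end{lem}

\begin{proof}
We have $\int W=1$, and $W\geq0$ because $a<\pi/2$. Let $F(u)=\hf+\sin(2au)/(2\sin a)$ be the primitive of $W$ on $[-\hf,\hf]$. Then $B=2\int_{-1/2}^{1/2}F(1-F)\d u$, and direct integration gives
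$$
A=\frac{a^2}{2\sin^2a}+\frac{a\cot a}2=1.090574\ldots,\qquad
B=\frac12-\frac1{4\sin^2a}+\frac{\cot a}{4a}=0.28412\ldots.
$$

Next, $K_W(x)=k(\pi x)$, where
$$
k(y)=\frac a{\sin a}\int_0^1\cos(av)\cos(yv)\d v=\frac{a\,(y\sin y\cot a-a\cos y)}{y^2-a^2}.
$$
We must show that $1-k(y)^2\leq my$ for $y\geq0$. This is trivial for $y=0$ and for $y\geq1/m$. So it suffices to prove that
$$
R(y):=k(y)-\sqrt{1-my}
$$
is positive on $(0,1/m)$. Since $1/m<\pi$, on this interval we have
$$
R'''(y)=\frac a{\sin a}\int_0^1v^3\cos(av)\sin(yv)\d v+\frac{3m^3}{8(1-my)^{5/2}}>0 .
$$
As $R(0)=0$, it follows that $E(y):=R(y)/y=\int_0^1R'(yv)\d v$ is convex there. The closed formula for $k$ gives the following values, rounded to the last digit shown.
$$
\begin{array}{c|ccc}
y&k(y)&\sqrt{1-my}&10^4E(y)\\ \hline
2.28&0.491684&0.491137&2.40\\
2.32&0.477758&0.477393&1.57\\
2.36&0.463840&0.463241&2.54
\end{array}
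$$
The middle value of $E$ is the smallest of the three. By convexity, $E(y)\geq E(2.32)>0$ outside $[2.28,2.36]$. For $y\in[2.28,2.36]$, convexity gives
$$
E(y)\geq2E(2.32)-E(4.64-y)\geq2E(2.32)-\max\{E(2.28),E(2.36)\}>0 .
$$
This proves \eqref{slope}.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

We treat $I_+(T,H)$. The argument for $I_-(T,H)$ is the same with $-Z(t)$ in place of $Z(t)$.

Let $\mathcal Z$ be the multiset of the $z_\rho$ with $T<\gamma\leq T+H$. By the Riemann--von Mangoldt formula its size is
\begin{equation}\label{count}
n=\bigl(1+o(1)\bigr)\frac{HL}{2\pi}.
\end{equation}
Let $t_1<t_2<\cdots$ be the finitely many zeros of $Z(t)$ of odd order in $(T,T+H]$. Remove from $\mathcal Z$ one copy of each point $t_iL/2\pi$. Every real point now has even multiplicity, and the zeros $\rho$ and $1-\bar\rho$ have the same ordinate and multiplicity. So what remains splits into pairs $\{w,\bar w\}$.

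Apart from finitely many zeros, $Z(t)$ has constant sign on each interval $(t_i,t_{i+1})$, and these signs alternate. Let $\ell_1,\dots,\ell_p$ be the lengths of the intervals on which the sign is positive. Then
\begin{equation}\label{lengths}
\ell_1+\dots+\ell_p\leq\mu\bigl(I_+(T,H)\bigr).
\end{equation}
No two of these intervals share an endpoint, and every $t_i$, except perhaps the first and the last, is an endpoint of one of them. Pairing the two endpoints of each interval therefore puts $\mathcal Z$ in the form required by Lemma \ref{lem:pairs}, with $\nu\leq2$. By Lemmas \ref{lem:mean} and \ref{lem:pairs} and by \eqref{count},
\begin{equation}\label{key}
2\sum_{j=1}^p\Bigl(1-K_g\Bigl(\frac{\ell_jL}{2\pi}\Bigr)^2\Bigr)\geq\bigl(2-C(g)+o(1)\bigr)\frac{HL}{2\pi}
\end{equation}
for every fixed smooth window $g$ with support in $(-\lambda/2,\lambda/2)$.

Now let $g_0(u)=\lambda^{-1}W(u/\lambda)$, so that
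$$
K_{g_0}(x)=K_W(\lambda x),\qquad C(g_0)=A/\lambda+B\lambda .
$$
Given $\varepsilon>0$, approximation in $L^2$ provides a smooth window $g$ with support in $(-\lambda/2,\lambda/2)$ such that $\int|g-g_0|\leq\varepsilon$ and $C(g)\leq C(g_0)+\varepsilon$. For real $x$ we then have $|K_g(x)^2-K_{g_0}(x)^2|\leq2\varepsilon$, and so by \eqref{slope}
$$
1-K_g(x)^2\leq m\pi\lambda|x|+2\varepsilon .
$$
We insert this in \eqref{key}, use $2p\leq n$ together with \eqref{count} and \eqref{lengths}, and divide by $L/2\pi$. The result is
$$
2m\pi\lambda\;\mu\bigl(I_+(T,H)\bigr)\geq\Bigl(2-\frac A\lambda-B\lambda-3\varepsilon+o(1)\Bigr)H .
$$
The inequalities \eqref{AB} are strict, and $2m\pi<2.0911$. Taking $\varepsilon$ small enough, we obtain $\mu(I_+(T,H))\geq c(\lambda)H$ for all large $T$. The numerator of $c(\lambda)$ is concave in $\lambda$ and positive at $\lambda=3/5$ and $\lambda=1$, so $c(\lambda)>0$ throughout this range. This proves \eqref{short}. Finally
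$$
c(1)=\frac{0.62529}{2.0911}>0.299,
$$
which gives \eqref{main}. \qed

If $W$ is replaced by the characteristic function of $[-\hf,\hf]$, then $A=1$ and $B=1/3$, and \eqref{slope} holds with $m=1/\sqrt3$. The same proof then gives $\mu(I_\pm(T,H))\gg_\lambda H$ for every $\lambda>3-\sqrt6=0.5505\ldots$.

\section{Proof of Theorem \ref{thm2}}

Let $s(t)$ be the sign of $Z(t)$. Zeros off the critical line occur in pairs with equal ordinates. So if $0<t<t'$ are not ordinates, then
$$
s(t)s(t')=(-1)^{N(t')-N(t)} .
$$
The GUE hypothesis therefore gives, for each fixed $h>0$,
\begin{equation}\label{corr}
\lim_{T\to\infty}\frac1T\int_T^{2T}s(t)\,s\Bigl(t+\frac{2\pi h}L\Bigr)\d t=\mathbb E\,(-1)^{X_h}=:\kappa(h).
\end{equation}
The sine process is determinantal with a Hermitian kernel. Hence $X_h$ is distributed as a sum of independent Bernoulli variables \cite[Theorem 7]{HKPV}, with parameters $p_j$, say. Its variance is
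$$
V(h)=\sum_jp_j(1-p_j)=\int_{-\infty}^\infty\min(|x|,h)\Bigl(\frac{\sin\pi x}{\pi x}\Bigr)^2\d x,
$$
which tends to infinity with $h$. Since $(1-2p)^2=1-4p(1-p)\leq e^{-4p(1-p)}$, we have
$$
|\kappa(h)|=\prod_j|1-2p_j|\leq e^{-2V(h)}\longrightarrow0\qquad(h\to\infty).
$$

Let $\varepsilon>0$, and fix $U$ so large that $U^{-2}\int_0^U\!\int_0^U\kappa(|h-h'|)\d h\d h'<\varepsilon^2$. Put
$$
\delta=\frac{2\pi U}L,\qquad \sigma(t)=\frac1\delta\int_t^{t+\delta}s(u)\d u .
$$
By \eqref{corr} and dominated convergence, $\int_T^{2T}\sigma(t)^2\d t\leq\varepsilon^2T$ for large $T$. Hence $\int_T^{2T}|\sigma(t)|\d t\leq\varepsilon T$. On the other hand, for all $t$ and $H$,
$$
\pm\bigl(2\mu(I_\pm(t,H))-H\bigr)=\int_t^{t+H}s(u)\d u=\int_t^{t+H}\sigma(u)\d u+O(\delta).
$$
Taking $t=H=T$ gives $|2\mu(I_\pm(T,T))-T|\leq\varepsilon T+O(\delta)$. Integrating instead over $t\in[T,2T]$, and using $|\sigma|\leq1$ on $[2T,2T+H]$, gives
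$$
\int_T^{2T}\bigl|2\mu(I_\pm(t,H))-H\bigr|\d t\leq H(\varepsilon T+H)+O(\delta T).
$$
If $H\log T\to\infty$ and $H=o(T)$, the right side is $(\varepsilon+o(1))TH$. As $\varepsilon$ is arbitrary, both assertions follow. \qed

\end{document}
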